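\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\bbC{\mathbb{C}}
\def\bbN{\mathbb{N}}
\def\bbQ{\mathbb{Q}}
\def\bbY{\mathbb{Y}}
\def\bbZ{\mathbb{Z}}
\def\bfY{\mathbf{Y}}
\def\bfR{\mathbf{R}}
\def\mo{\mathbf{g}}
\def\frakg{\mathfrak{g}}
\def\frakn{\mathfrak{n}}
\def\frakp{\mathfrak{p}}
\def\frakL{\mathfrak{L}}
\def\frakM{\mathfrak{M}}
\def\frakS{\mathfrak{S}}
\def\calV{\mathcal{V}}
\def\Y{\mathrm{Y}}
\def\R{\mathrm{R}}
\def\M{\mathrm{M}}
\def\Sh{\mathrm{S}}
\def\x{\mathrm{x}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
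\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\re}{Re}

\title[Cohomological Hall algebras and Yangians]{On cohomological Hall algebras of quivers: a short proof of the embedding in the Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schiffmann and Vasserot proved that the localized preprojective cohomological Hall algebra of an arbitrary quiver embeds in the Maulik--Okounkov Yangian, compatibly with the actions on the homology of quiver varieties. We give a short proof which starts from the definitions of the two algebras. It rests on the Jordan normal form, the Nullstellensatz and one excess intersection computation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $Q$ be a finite quiver, loops and multiple arrows being allowed. A torus $T$ acts on the Nakajima varieties $\frakM(v,w)$ of $Q$ by rescaling the arrows. Two algebras of different origins operate on the spaces
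$$F_w=\bigoplus_vH_*^{G(w)\times T}(\frakM(v,w)).$$
One is built from Hecke correspondences and the other from stable envelopes. This note gives a short proof of the theorem of Schiffmann and Vasserot \cite{SVb} which compares them.

Let $K$ be the fraction field of $\Bbbk=H^*_T$. A subscript $K$ denotes extension of scalars. We assume that some cocharacter of $T$ has positive weight on every arrow of the double quiver and on the symplectic form. This follows from the hypothesis of \cite{SVb}, that a one parameter subgroup scales all the data equally.

\smallskip

\emph{Cohomological Hall algebras.}
The equivariant Borel--Moore homology of the stack of representations of the preprojective algebra is an algebra $\Y=\bigoplus_v\Y(v)$ acting on each $F_w$. It has a semi-nilpotent version $\Y^1$, with $\Y^1_K=\Y_K$. Adjoining the tautological classes gives a larger algebra $\bfY_K$. We first give a direct proof of the following known result.

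\begin{thmA}
The algebra $\Y_K$ is generated by the subspaces $\Y_K(\delta_i)$, where $i$ runs over the vertices. The algebra $\bfY_K$ acts faithfully on $\bigoplus_wF_w\otimes K$.
\end{thmA}

\emph{Maulik--Okounkov Yangians.}
The stable envelopes of \cite{MO} give $R$-matrices. Their matrix coefficients generate an algebra $\bbY$ of operators on the spaces $F_w$. It has a positive part $\bbY_+$ and a non-negative part $\bbY_\geqslant$.

\smallskip

\emph{Main result.} The following is the main theorem of \cite{SVb}. Sign conventions are fixed in \S\ref{sec:signs}.

\begin{thmB}
There is a unique $K$-algebra embedding $\bfY_K\subset\bbY_{\geqslant,K}$ compatible with the actions on $F_w\otimes K$ for all $w$. It maps $\Y_K$ into $\bbY_{+,K}$.
\end{thmB}

\emph{Earlier proofs.}
The proof in \cite{SVb} starts from the generators found in \cite{SVa}. At a vertex $i$ with several loops these occur in all dimensions $l\delta_i$, and the bulk of the work is to locate them in the stable envelope. The Hall algebra has since been identified with a positive half of the Yangian by Botta--Davison \cite{BD} and by Schiffmann--Vasserot \cite{SVc}. We do not reprove that stronger result.

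The shortest route to Theorem B that we know in the literature is the one in \cite{SVc}, which uses Theorem A to reduce to $l=1$. The difficulty then lies in Theorem A. Negu\c{t} \cite{N2} deduced its first half from the generators of \cite{SVa} and from his theorem on $K$-theoretic shuffle algebras \cite{N1}. This also needs the embedding of $\Y$ in a shuffle algebra, see \cite[prop.~4.6]{SVa} and \cite[thm.~10.2]{D2}. Jindal and Negu\c{t} \cite{JN} start from other generators and again conclude through the trigonometric shuffle algebra. Muthiah and Weekes \cite{MW} use Coulomb branches.

\smallskip

\emph{The present proof.}
None of these results is used below. From the literature we take only the constructions of the two algebras and of their actions, as stated in \S\S\ref{sec:reminder}--\ref{sec:def}. There are three main steps, and none of them distinguishes between real, elliptic and hyperbolic vertices.

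First, one induction on nilpotent orbits embeds $\Y_K$ in a shuffle algebra and gives generators for the image (Lemma \ref{lem:jordan}). The generators are those of \cite{JN}. The stratification by Jordan type was used for torsion-freeness in \cite{SVa}, \cite{D2}, and for generation in \cite[\S3]{SVd}. We combine it with the vanishing of the homology of a half-space, which is the topological core of dimensional reduction \cite{KS}, \cite{D1}. No purity theorem, vanishing cycles or wheel conditions are needed.

Second, the Nullstellensatz shows in a few lines that these generators are sums of products of elements of dimensions $\delta_i$ (Lemma \ref{lem:null}). This replaces the appeal to \cite{N1}, and it is the main simplification. The idea of comparing products taken in different orders is related to Weekes' work on Coulomb branches \cite{W}.

Third, we compute one coefficient of the $R$-matrix (Proposition \ref{prop:R}). For this coefficient see \cite{McB}, \cite{SVb} and \cite[\S4]{SVc}. We obtain it by writing the relevant stable envelope as the zero locus of the moment map, in the spirit of \cite{B}.

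\smallskip

\emph{Plan of the paper.}
Section \ref{sec:reminder} fixes the notation and Section \ref{sec:def} recalls the two algebras. Theorems A and B are proved in Section \ref{sec:comp}.

\section{Reminder on quiver varieties}\label{sec:reminder}

\subsection{Generalities}
Varieties are complex and coefficients are rational. We use equivariant Borel--Moore homology for invariant locally closed semialgebraic subsets of varieties. It is defined, as usual, by finite dimensional approximations of the Borel construction. A closed subset and its complement give a long exact sequence. On a smooth variety we identify homology with cohomology.

Characters of $T$ are written additively and viewed as elements of $\Bbbk$. We write $E_\chi$ for the twist of a representation or vector bundle $E$ by a character $\chi$, and $\eu(E)$ for the Euler class. A section $s$ of $E$ has a refined Gysin map $s^!$, with values in the homology of its zero locus. These maps commute with each other and with proper pushforward. If $s$ lies in a subbundle $E'$, then $s^!$ is $\eu(E/E')$ times the map attached to $E'$. See \cite[\S\S6.2--6.4]{F}.

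\begin{lemma}\label{lem:van}
Let $G$ be a linear algebraic group. All spaces and maps below are $G\times T$-equivariant.
\begin{itemize}
\item[(a)] If $X$ maps to $E\setminus\{0\}$, where $E$ is a representation of $T$ without zero weight on which $G$ acts trivially, then $H_*^{G\times T}(X)\otimes K=0$.
\item[(b)] Let $f$ be an invariant regular function on an affine space bundle. If $f$ is affine and non-constant on each fiber, then $H_*^{G\times T}(\{\re f\geqslant0\})=0$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the bundle $E$ has a nowhere vanishing section on $X$. Hence the nonzero element $\eu(E)$ of $\Bbbk$ kills the homology. In (b), the set is fibered in closed half-spaces, and so are the approximations of its Borel construction. A closed half-space has no compactly supported cohomology, so the claim follows from the Leray spectral sequence.
\end{proof}

\subsection{Quivers}
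Write $Q=(I,\Omega)$, and let $\bar\Omega=\Omega\sqcup\Omega^*$ be the set of arrows $h:h'\to h''$ of the double quiver. Let $\varepsilon(h)$ be $1$ on $\Omega$ and $-1$ on $\Omega^*$. Put $\langle v,w\rangle=v\cdot w-\sum_{h\in\Omega}v_{h'}w_{h''}$.

For $v\in\bbN^I$, let $V=\bbC^v$ be the $I$-graded space of dimension $v$. Let $G(v)=\prod_iGL(V_i)$, with Lie algebra $\frakg(v)$. All subspaces and flags in $V$ are $I$-graded. Set
$$\R(v)=\bigoplus_{h\in\bar\Omega}\Hom(V_{h'},V_{h''}),\qquad
\mu(\bar x)=\sum_{h\in\bar\Omega}\varepsilon(h)\,x_hx_{h^*},\qquad \M(v)=\mu^{-1}(0).$$
The torus $T$ scales $x_h$ by a character $t_h$, with $t_h+t_{h^*}=\hbar$. Thus $\mu$ is an equivariant map to $\frakg(v)_\hbar$. Our assumption is that there is a cocharacter $\theta$ of $T$ with
\begin{equation}\label{pos}
0<t_h(\theta)<\hbar(\theta)\quad\text{for all }h\in\bar\Omega,\qquad \hbar(\theta)>0.
\end{equation}

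For a flag in $V$, we denote its stabilizer by $P$ and the Lie algebra of $P$ by $\frakp$. The nilradical of $\frakp$ is $\frakn$, and $\R_P\subset\R(v)$ is the space of representations preserving the flag.

The ring $\Sh(v)=H^*_{G(v)\times T}$ is $\Bbbk[z]^{\frakS_v}$. Here there is one variable $z_a$ for each vector $a$ of the standard basis of $V$, and $\frakS_v$ is the Weyl group. If the subquotients of the flag have dimensions $v_1,\dots,v_r$, then $H^*_{P\times T}=\Sh(v_1)\otimes_\Bbbk\cdots\otimes_\Bbbk\Sh(v_r)$. Integration over $G(v)/P$ is the map
\begin{equation}\label{pi}
\pi_P:H^*_{P\times T}\to\Sh(v),\qquad
\pi_P(g)=\sum_{\tau\in\frakS_v/\frakS_P}\tau\big(g/\eu(\frakg(v)/\frakp)\big),
\end{equation}
where $\frakS_P$ is the Weyl group of $P$.

\subsection{Quiver varieties}
Let $W=\bbC^w$. A point of $\R(v,w)$ consists of $\bar x\in\R(v)$ and of graded maps $a:W\to V$ and $a^*:V\to W$. The torus $T$ scales $a$ and $a^*$ by characters with sum $\hbar$, which we omit from the notation. The moment map is $\mu=\mu(\bar x)+aa^*$. A point is \emph{stable} if $\Ker a^*$ contains no nonzero $\bar x$-invariant subspace.

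Let $\M_s(v,w)$ be the set of stable zeros of $\mu$. The group $G(v)$ acts freely on it, and the quotient $\frakM(v,w)$ is smooth. The module $F_w(v)=H_*^{G(w)\times T}(\frakM(v,w))$ is free of finite rank over $H^*_{G(w)\times T}$, see \cite{Na}, \cite{SVa}.

Let $|w\rangle$ be the class of the point $\frakM(0,w)$. Let $\calV=\bigoplus_i\calV_i$ be the vector bundle on $\frakM(v,w)$ associated with $V$. For $l>0$, let $\psi_{i,l}$ be the operator of multiplication by $\ch_l(\calV_i)$ on the spaces $F_w$.

\section{Definition of $\bbY$ and $\bfY_K$}\label{sec:def}

\subsection{Signs}\label{sec:signs}
The polarization and the Hall product each involve a choice of signs. The two choices must be matched, a point which is left implicit in \cite{SVb}. We fix a bimultiplicative map $\sigma:\bbZ^I\times\bbZ^I\to\{\pm1\}$ and use it in both \eqref{pol} and \eqref{hall}.

For $\sigma=1$ we get the untwisted Hall product. For $\sigma=(-1)^{\langle\bullet,\bullet\rangle}$ we get the canonical polarization, given by
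$$\sum_{h\in\Omega}\Hom(V_{h'},V_{h''})+\Hom_I(W,V)-\Hom_I(V,V).$$
The proof is the same for every $\sigma$.

\subsection{The stable envelope}\label{sec:stab}
Fix $i\in I$ and dimension vectors $v,w$. Let $W'$ be a line placed at the vertex $i$, and let $A=GL(W')$ act on it with weight $u$. Put $\frakM=\frakM(v,w+\delta_i)$, with framing space $W\oplus W'$. We work equivariantly for $G(w)\times A\times T$. The fixed locus $\frakM^A$ is the disjoint union of the varieties
$$\frakM[v_2]=\frakM(v_1,w)\times\frakM(v_2,\delta_i),\qquad v_1+v_2=v.$$
Classes on $\frakM^A$ are polynomials in $u$.

The cocharacter $t\mapsto1_W\oplus t^{-1}$ splits the normal bundle of $\frakM[v_2]$ into an attracting part $N_+$ and a repelling part $N_-$. The attracting set $\frakL_+[v_2]$ and the repelling set $\frakL_-[v_2]$ are affine space bundles over $\frakM[v_2]$.

A point lies in $\frakL_+[v_2]$ if and only if it has a subrepresentation $V_1\oplus W$ with $\dim V_1=v_1$ and with stable quotient. Exchanging $W$ and $W'$ describes $\frakL_-[v_2]$. The largest subrepresentation of the form $V_1\oplus W$, when there is one, has stable quotient. It follows that the two unions in (S1) below are closed.

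By \cite[thm.~3.3.4, prop.~3.5.1]{MO} there are $H^*_{G(w)\times A\times T}$-linear maps $\stab_\pm$ from the homology of $\frakM^A$ to that of $\frakM$ with the following properties. Let $\zeta$ be a class on $\frakM[v_2]$ which does not depend on $u$.
\begin{itemize}
\item[(S1)] The class $\stab_+(\zeta)$ is supported on $\bigcup_{v'\leqslant v_2}\frakL_+[v']$, and $\stab_-(\zeta)$ is supported on $\bigcup_{v'\geqslant v_2}\frakL_-[v']$.
\item[(S2)] On $\frakM[v_2]$ they restrict to $\epsilon[v_2]\eu(N_-)\,\zeta$ and $\pm\eu(N_+)\,\zeta$. The second sign is such that the two factors in front of $\zeta$ have the same leading term in $u$.
\item[(S3)] For $v'\neq v_2$, their restrictions to $\frakM[v']$ have degree in $u$ less than half the codimension of $\frakM[v']$.
\end{itemize}
The signs $\epsilon[v_2]$ form the polarization. We take
\begin{equation}\label{pol}
\epsilon[v_2]=\sigma(v_2,v_1)\,(-1)^{\delta_i\cdot v_1}.
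\end{equation}

\subsection{Definition of $\bbY$}
Put $F_i=\bigoplus_vH_*^T(\frakM(v,\delta_i))$. The $R$-matrix is the series
$$\bfR(u)=\stab_-^{-1}\circ\stab_+=1+\hbar\sum_{l>0}\bfR_l\,u^{-l},\qquad \bfR_l\in\End(F_w\otimes_\Bbbk F_i).$$
A matrix coefficient of $\bfR_l$ in the factor $F_i$ is a family of operators on all the spaces $F_w$. The \emph{Yangian} $\bbY$ is the $\Bbbk$-subalgebra of $\prod_w\End(F_w)$ generated by these coefficients, for all $i$ and $l$. It contains the operators $\psi_{i,l}$ \cite[\S5.4]{MO}. They are extracted from the vacuum-to-vacuum coefficients, which do not depend on the polarization.

Let $\mo_+$ be the span of the homogeneous matrix coefficients of the operators $\bfR_1$ which increase $v$. Then $\bbY_+$ is the smallest subalgebra which contains $\mo_+$ and is stable under the commutators with all $\psi_{i,l}$. The algebra $\bbY_\geqslant$ is generated by $\bbY_+$ and a Cartan part. About the latter we only need to know that it contains the $\psi_{i,l}$. By construction $\bbY_K$ acts faithfully on $\bigoplus_wF_w\otimes K$.

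\subsection{Definition of $\bfY_K$}

\subsubsection{}
Put $\Y(v)=H_*^{G(v)\times T}(\M(v))$. Let $v=v_1+v_2$ and fix $V_1\subset V$ of dimension $v_1$, with stabilizer $P$. Consider the projection $q:\R_P\to\R(v_1)\times\R(v_2)$. Over $\M(v_1)\times\M(v_2)$ the map $\mu$ takes its values in $\frakn_\hbar$, and its zero locus is $\M(v)\cap\R_P$. Let $p$ be the proper map $G(v)\times_P(\M(v)\cap\R_P)\to\M(v)$. For $\alpha_k\in\Y(v_k)$, the Hall product is
\begin{equation}\label{hall}
\alpha_2\star\alpha_1=\sigma(v_2,v_1)\;p_*\,\mu^!\,q^*(\alpha_1\boxtimes\alpha_2).
\end{equation}
The same formula defines a map $\Y(v_2)\otimes F_w(v_1)\to F_w(v)$. One replaces $\M(v_1)$ by $\M_s(v_1,w)$, and $\R_P$ by the set of stable points of $\R(v,w)$ preserving $V_1\oplus W$. This makes $\Y$ an associative algebra and $F_w$ a left $\Y$-module, see \cite[\S5]{SVa}, \cite{YZ}.

Let $\iota:\Y(v)\to H_*^{G(v)\times T}(\R(v))=\Sh(v)$ be the pushforward. It turns $\mu^!$ into multiplication by $\eu(\frakn_\hbar)$. Hence, for a flag with subquotients of dimensions $v_1,\dots,v_r$, we get the shuffle formula
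\begin{equation}\label{shuffle}
\iota(\alpha_r\star\cdots\star\alpha_1)=\pm\,\pi_P\Big(\iota(\alpha_1)\cdots\iota(\alpha_r)\,\eu(\R(v)/\R_P)\,\eu(\frakn_\hbar)\Big).
\end{equation}
The sign depends only on $v_1,\dots,v_r$.

Since $\mu$ vanishes on $\R(\delta_i)$, we have $\Y(\delta_i)=\Bbbk[z]\,\x_i$, where $\x_i=[\R(\delta_i)]$. In particular $\iota$ is bijective on $\Y(\delta_i)$.

\subsubsection{}
The algebra $\Y^1$ is defined in the same way, using a closed subset $\Lambda^1(v)\subset\M(v)$, and it acts on $F_w$ through the pushforward $\Y^1\to\Y$. The set $\Lambda^1(v)$ consists of the points admitting a flag with each subquotient at a single vertex, such that the arrows of $\Omega^*$ preserve the flag and those of $\Omega$ lower it strictly.

This set contains all nilpotent points of $\M(v)$. So the traces of finitely many oriented cycles have no common zero on $\M(v)\setminus\Lambda^1(v)$. Their weights are nonzero by \eqref{pos}. By Lemma \ref{lem:van}(a) we get $\Y^1_K=\Y_K$.

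\subsubsection{}
Let $\bfY(0)$ be the polynomial ring over $\Bbbk$ in variables $p_{i,l}$, with $i\in I$ and $l>0$. It maps to each $\Sh(v)$ by $p_{i,l}\mapsto\ch_l(V_i)$. The algebra $\bfY_K$ is the smash product of $\bfY(0)_K$ and $\Y_K$. As a vector space it is $\Y_K\otimes_K\bfY(0)_K$, and we have
\begin{equation}\label{comm}
[p_{i,l},\alpha]=\ch_l(V_i)\cap\alpha,\qquad\alpha\in\Y_K(v).
\end{equation}
Letting $p_{i,l}$ act by $\psi_{i,l}$, we obtain a homomorphism $\rho:\bfY_K\to\prod_w\End(F_w\otimes K)$.

\section{Comparison of $\bfY_K$ and $\bbY_{\geqslant,K}$}\label{sec:comp}

\subsection{The main theorem}
Theorem B is the following statement. The uniqueness is automatic, because $\bbY_K$ acts faithfully.

\begin{theorem}\label{thm:main}
The map $\rho$ is injective. It sends $\Y_K$ into $\bbY_{+,K}$ and $\bfY_K$ into $\bbY_{\geqslant,K}$.
\end{theorem}

We deduce it from three propositions. The first two give Theorem A.

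\begin{proposition}\label{prop:gen}
The map $\iota$ is injective on $\Y_K$, and $\Y_K$ is generated by the subspaces $\Y_K(\delta_i)$.
\end{proposition}

\begin{proposition}\label{prop:faith}
The map $\rho$ is injective.
\end{proposition}

\begin{proposition}\label{prop:R}
For each $i\in I$ we have $\rho(\x_i)\in\mo_+$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{comm} we have $\rho(z^l\x_i)=l!\,[\psi_{i,l},\rho(\x_i)]$ for $l>0$. So Proposition \ref{prop:R} gives $\rho(\Y_K(\delta_i))\subset\bbY_{+,K}$, and Proposition \ref{prop:gen} gives $\rho(\Y_K)\subset\bbY_{+,K}$. The remaining generators $p_{i,l}$ are sent to $\psi_{i,l}\in\bbY_\geqslant$. The injectivity is Proposition \ref{prop:faith}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gen}}
Abbreviate $G=G(v)$, $\frakg=\frakg(v)$ and $\R=\R(v)$. Put $D_v=\eu(\frakg_\hbar)\in\Sh(v)$. Let $\Y'\subset\Y_K$ be the subalgebra generated by the subspaces $\Y_K(\delta_i)$.

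\begin{lemma}\label{lem:jordan}
The map $\iota$ is injective on $\Y_K(v)$. Its image is spanned by elements
\begin{equation}\label{span}
\pi_P\big(g\,\eu(\R/\R_P)\,\eu(\frakp_\hbar)\big),
\end{equation}
where $P$ is the stabilizer of a flag and $g\in H^*_{P\times T}$.
\end{lemma}

\begin{lemma}\label{lem:null}
We have $\Sh_K(v)\,D_v\subset\iota(\Y')$.
\end{lemma}

The proposition follows from these lemmas. Indeed, in \eqref{span} we may assume that $g=g_1\cdots g_r$ with $g_k\in\Sh(v_k)$. Choose $\alpha_k\in\Y'(v_k)$ with $\iota(\alpha_k)=g_kD_{v_k}$. Since $\eu(\frakp_\hbar)=\eu(\frakn_\hbar)\prod_kD_{v_k}$, formula \eqref{shuffle} shows that \eqref{span} equals $\pm\iota(\alpha_r\star\cdots\star\alpha_1)$. Hence $\iota(\Y_K)=\iota(\Y')$, and $\Y_K=\Y'$ by injectivity.

\subsubsection{Proof of Lemma \ref{lem:jordan}}
Write $H(\bullet)=H_*^{G\times T}(\bullet)\otimes K$. On $X=\R\times\frakg_{-\hbar}$ consider the invariant function
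$$f(\bar x,\omega)=\tr\big(\omega\,\mu(\bar x)\big).$$
For an invariant locally closed subset $C\subset\frakg_{-\hbar}$, put $X_C=\{\re f\geqslant0\}\cap(\R\times C)$. Let $\mathcal N$ be the nilpotent cone. There are isomorphisms
$$\Y_K(v)\ \xrightarrow{\ \sim\ }\ H(\M(v)\times\frakg_{-\hbar})\ \xrightarrow{\ \sim\ }\ H(X_\frakg)\ \xleftarrow{\ \sim\ }\ H(X_{\mathcal N}).$$
The first is the pullback to a vector bundle, and the other two are pushforwards. The second is invertible by Lemma \ref{lem:van}(b), applied over $\R\setminus\M(v)$. The third is invertible by Lemma \ref{lem:van}(a), applied to the coefficients of the characteristic polynomials of $\omega$. They identify $\iota$ with the pushforward $H(X_{\mathcal N})\to H(X)=\Sh_K(v)$.

A nilpotent $G$-orbit is determined by the dimension vectors of the spaces $\Ker\omega^k$. Number the orbits $O_1,O_2,\dots$ so that the sum of the total dimensions of these spaces, for $k\leqslant\sum_iv_i$, is non-increasing. Then each set $C_j=O_1\cup\dots\cup O_j$ is closed.

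Fix $j$ and $\omega\in O_j$. Let $P$ be the stabilizer of the flag $V^k=\Ker\omega^k$. Any $\omega'\in\frakn$ satisfies $\Ker(\omega')^k\supset V^k$. So either equality holds for all $k$ and $\omega'\in O_j$, or else $\omega'\in C_{j-1}$. Moreover $f$ vanishes on $\R_P\times\frakn$, because $\mu(\R_P)\subset\frakp$. We get a proper map
$$\tilde E=G\times_P(\R_P\times\frakn_{-\hbar})\longrightarrow X_{C_j}.$$
Over $O_j$ it is an isomorphism onto the vector bundle $E\subset\R\times O_j$ whose fiber at $\omega$ is $\R_P$. Let $\Gamma\subset P\times T$ be the stabilizer of $\omega$ in $G\times T$, so that $H(E)=H^*_\Gamma\otimes K$. We check three facts.

\smallskip

(i) \emph{The pushforward $H(E)\to H(X_{O_j})$ is bijective.}
For $\bar x\in\R$ and $\bar y\in\R_P$ we have
$$f(\bar x+\bar y,\omega)=f(\bar x,\omega)+\sum_{h\in\bar\Omega}\varepsilon(h)\tr\big([\omega,x_h]\,y_{h^*}\big).$$
This is an affine function of $\bar y$. If it is constant, then $[\omega,x_h]V^k\subset V^{k-1}$ for all $h$ and $k$. By induction on $k$ this gives $\omega x_hV^k\subset x_hV^{k-1}+V^{k-1}\subset V^{k-1}$, that is, $x_hV^k\subset V^k$. So $f$ is non-constant on every coset $\bar x+\R_P$ other than $\R_P$. Now apply Lemma \ref{lem:van}(b) over the complement of the zero section in $(\R\times O_j)/E$.

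\smallskip

(ii) \emph{The ring $H^*_\Gamma$ is a domain, and $H^*_{P\times T}\to H^*_\Gamma$ is onto.}
The map $\omega$ induces $\Gamma$-equivariant injections $(V^{k+1}/V^k)_\hbar\to V^k/V^{k-1}$. Their cokernels $U_k$ are the multiplicity spaces of the Jordan blocks of size $k$. By the Jordan normal form, the map $\Gamma\to\prod_{k,i}GL(U_{k,i})\times T$ is onto, with unipotent kernel. So $H^*_\Gamma$ is the polynomial ring over $\Bbbk$ in the Chern classes of the $U_{k,i}$. By the Whitney formula these classes come from $H^*_{P\times T}$.

\smallskip

(iii) \emph{The normal bundle of $E$ in $X$ has a nonzero Euler class.}
A Jordan basis gives splittings $V^k=V^{k-1}\oplus V_{(k)}$ with $\omega V_{(k)}\subset V_{(k-1)}$. Lift $\theta$ to a cocharacter of $\Gamma$ by letting it act on $V_{(k)}$ with weight $-k\hbar(\theta)$. Since $E$ contains a neighborhood of $(0,\omega)$ in $\R_P\times\frakn$, the normal space at this point is a quotient of $\R/\R_P\oplus(\frakg/\frakn)_{-\hbar}$. The weights of the cocharacter on these two summands have the form $t_h(\theta)-m\hbar(\theta)$ and $-m\hbar(\theta)$, with $m\geqslant1$. They are negative by \eqref{pos}, so the Euler class is nonzero.

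\smallskip

We now argue by induction on $j$, using the exact sequence
$$H(X_{C_{j-1}})\to H(X_{C_j})\to H(X_{O_j})=H(E).$$
By (i) and (ii), the pushforwards of the classes $g\cap[\tilde E]$ with $g\in H^*_{P\times T}$ span $H(X_{C_j})$ modulo the image of $H(X_{C_{j-1}})$. The image of such a class in $H(X)$ is
$$\pi_P\big(g\,\eu(\R/\R_P)\,\eu((\frakg/\frakn)_{-\hbar})\big).$$
This is \eqref{span} up to a sign, because $(\frakg/\frakn)_{-\hbar}$ is dual to $\frakp_\hbar$. The spanning statement follows.

Next, suppose that $\beta\in H(X_{C_j})$ maps to zero in $H(X)$, and let $\beta'$ be its image in $H(E)$. The variety $E$ is smooth and closed in the open set $X\setminus(\R\times C_{j-1})$. Restrict the pushforward of $\beta$ to this open set and then to $E$. We find that $\beta'$ is killed by the Euler class in (iii). Hence $\beta'=0$ by (ii). So $\beta$ comes from $H(X_{C_{j-1}})$, and it vanishes by induction.\qed

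\subsubsection{Proof of Lemma \ref{lem:null}}
A total order $\prec$ on the standard basis of $V$ gives a complete flag. For its stabilizer $P$, the class $\eu(\R/\R_P)$ is the polynomial
$$e_\prec=\prod_{h\in\bar\Omega}\ \prod_{a\prec b}(z_b-z_a+t_h),$$
where $a$ runs over the basis of $V_{h'}$ and $b$ over that of $V_{h''}$. Up to a sign, the map $\pi_P$ does not depend on the order. It is the operator $\partial$ which antisymmetrizes under $\frakS_v$ and divides by the Vandermonde product. Since $\eu(\frakn_\hbar)$ divides the symmetric polynomial $D_v$, formula \eqref{shuffle} shows that
\begin{equation}\label{sph}
D_v\,\partial(g\,e_\prec)\in\iota(\Y')\qquad\text{for all }g\in K[z]\text{ and all orders }\prec.
\end{equation}

The polynomials $e_\prec$ have no common zero over an algebraic closure $\bar K$. Indeed, choose a $\bbQ$-linear map $\ell:\bar K\to\bbQ$ with $\ell(t_h)=t_h(\theta)$ for all $h$. Given a point $s=(s_a)$, order the basis so that $a\prec b$ implies $\ell(s_a)\leqslant\ell(s_b)$. Then $\ell$ is positive on every factor of $e_\prec(s)$, hence $e_\prec(s)\neq0$.

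By the Nullstellensatz, the $e_\prec$ generate the unit ideal of $K[z]$. So \eqref{sph} gives $D_v\,\partial(K[z])\subset\iota(\Y')$. Finally $\partial(K[z])=\Sh_K(v)$, because $\partial$ is $\Sh_K(v)$-linear and sends the staircase monomial to $\pm1$.\qed

\subsection{Proof of Proposition \ref{prop:faith}}
As in \cite[prop.~5.19]{SVa}, we use the framing $w=v$. Let $U\subset\frakM(v,v)$ be the open set where $a^*$ is invertible. Normalizing $a^*=1$ forces $a=-\mu(\bar x)$. This identifies $U$ with $\R(v)$, and $G(w)\times T$ with $G(v)\times T$.

For $\alpha\in\Y(v)$, the class $\alpha|w\rangle$ is by definition the pushforward of the pullback of $\alpha$ to the locus $\{a=0\}$. This locus meets $U$ in $\M(v)$. Hence
\begin{equation}\label{vac}
\big(\alpha|w\rangle\big)\big|_U=\iota(\alpha).
\end{equation}

The kernel of $\rho$ is $\bbN^I$-graded. Let $\sum_k\alpha_k\,p_k$ belong to it, with $\alpha_k\in\Y_K(v_2)$ and with linearly independent elements $p_k\in\bfY(0)$. Choose $v_1$ so large that the images of the $p_k$ in $\Sh_K(v_1)$ are still independent. Put $w=v=v_1+v_2$ and
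$$\Phi=\sum_kp_k\otimes\iota(\alpha_k)\in\Sh_K(v_1)\otimes_K\Sh_K(v_2).$$
Given $g\in\Sh_K(v_1)$, Lemma \ref{lem:null} provides $\beta\in\Y_K(v_1)$ with $\iota(\beta)=gD_{v_1}$. Our element sends $\beta|w\rangle$ to $\sum_k\alpha_k\star(p_k\cap\beta)\,|w\rangle$, which is therefore zero. By \eqref{vac} and \eqref{shuffle} we get
$$\pi_P\big(g\,\Phi\,D_{v_1}\eu(\R(v)/\R_P)\,\eu(\frakn_\hbar)\big)=0\qquad\text{for all }g\in\Sh_K(v_1).$$
In the sum \eqref{pi}, the maps $g\mapsto\tau(g)$ are distinct ring homomorphisms $\Sh_K(v_1)\to K(z)$. They are linearly independent over $K(z)$ by Dedekind's lemma. The Euler classes above are nonzero, so $\Phi=0$. Thus $\iota(\alpha_k)=0$ for all $k$, and $\alpha_k=0$ by Proposition \ref{prop:gen}.\qed

\subsection{Proof of Proposition \ref{prop:R}}
We use the notation of \S\ref{sec:stab}, with $v=v_1+\delta_i$. Put $n=\dim V_i$. Let $b:W'\to V$ and $b^*:V\to W'$ be the additional framing maps.

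The variety $\frakM[0]=\frakM(v,w)$ is the transverse zero locus of the section $(b,b^*)$ of
$$N_+\oplus N_-=\Hom(W',\calV_i)\oplus\Hom(\calV_i,W').$$
On $\frakM[0]$, the class $\eu(N_-)$ is monic of degree $n$ in $u$. We also have $\frakL_+[0]=\{b^*=0\}$.

Next, we have $\frakM(\delta_i,\delta_i)=\R(\delta_i)$. Let $\xi\in F_i$ be its fundamental class, and fix $\gamma\in F_w(v_1)$. Let $c(u)$ be the Euler class of $\Hom(\calV_i,W')$ on $\frakM(v_1,w)$. It is monic of degree $n-1$.

\begin{lemma}\label{lem:stab}
We have $\stab_+(\gamma\otimes\xi)|_{\frakM[0]}=(-1)^{n-1}\,\hbar\;\x_i\cdot(c(u)\,\gamma)$.
\end{lemma}

\begin{proof}
Fix $V_1\subset V$ of dimension $v_1$, with stabilizer $P$. Consider the stable points of $\R(v,w+\delta_i)$ which preserve $V_1\oplus W$ and satisfy $\mu|_{V_1}=0$. Let $B$ be the quotient of this set by $P$, and let $\calV'\subset\calV$ be the bundle on $B$ associated with $V_1$.

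Taking the restriction to $V_1\oplus W$ and the class of $\bar x$ modulo $V_1$ gives a map
$$q:B\to\frakM(v_1,w)\times\R(\delta_i)=\frakM[\delta_i].$$
It is smooth, because the other matrix entries are subject only to the open condition of stability. The moment map is a section of $\Hom_I(\calV/\calV',\calV)_\hbar$ on $B$. Its zero locus has a proper map $p$ to $\frakM$. Put
$$\Theta=p_*\,\mu^!\,q^*(\gamma\otimes\xi).$$
This class is supported on $\frakL_+[0]\cup\frakL_+[\delta_i]$. We compute its restrictions to $\frakM[\delta_i]$ and $\frakM[0]$.

Where $b^*\neq0$ we have $V_1=\Ker b^*$. There the section $\mu$ is transverse to zero, because it contains the term $bb^*$ with $b$ arbitrary. The map $p$ identifies this part of its zero locus with $\frakL_+[\delta_i]$, and $q$ restricts to the identity on $\frakM[\delta_i]$. Hence
\begin{equation}\label{res1}
\Theta|_{\frakM[\delta_i]}=\eu(N_-)\,(\gamma\otimes\xi).
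\end{equation}

The restriction to $\frakM[0]$ is the Gysin map $(b,b^*)^!$, which commutes with $p_*$ and $\mu^!$. On $B$, the section $(b,b^*)$ lies in the subbundle $\Hom_I(W',\calV)\oplus\Hom_I(\calV/\calV',W')$. As a section of this subbundle it is transverse to zero along the fibers of $q$. The quotient bundle $\Hom_I(\calV',W')$ contributes the factor $c(u)$.

On the zero locus $B_0$ of $(b,b^*)$, the representation on $V/V_1$ is one-dimensional and unframed, so its moment map vanishes. Thus $\mu$ lies in $\Hom_I(\calV/\calV',\calV')_\hbar$ on $B_0$, and the quotient line bundle contributes the factor $\hbar$. What remains is the correspondence which defines the action of $\x_i$ in \eqref{hall}. Therefore
\begin{equation}\label{res0}
\Theta|_{\frakM[0]}=\sigma(\delta_i,v_1)\,\hbar\;\x_i\cdot(c(u)\,\gamma).
\end{equation}

Now put $\Delta=\stab_+(\gamma\otimes\xi)-\epsilon[\delta_i]\,\Theta$. By (S1) it is supported on $\frakL_+[0]\cup\frakL_+[\delta_i]$. By (S2) and \eqref{res1} it restricts to zero on $\frakM[\delta_i]$. Away from $\frakL_+[0]$ it is the pushforward of a class on the affine space bundle $\frakL_+[\delta_i]$. That class is zero, because $\eu(N_-)$ has an invertible leading coefficient in $u$ and so is not a zero divisor.

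Hence $\Delta$ is supported on $\frakL_+[0]$, and $\Delta|_{\frakM[0]}$ is divisible by the monic polynomial $\eu(N_-)$ of degree $n$. But it has degree less than $n$, by (S3) and \eqref{res0}. So $\Delta|_{\frakM[0]}=0$. The lemma follows from \eqref{res0}, since $\epsilon[\delta_i]=\sigma(\delta_i,v_1)(-1)^{n-1}$.
\end{proof}

Restrict the identity $\stab_+=\stab_-\circ\,\bfR(u)$ to $\frakM[0]$. By (S1), only the component of $\bfR(u)(\gamma\otimes\xi)$ on $\frakM[0]$ contributes to the right hand side. By (S2), this component gets multiplied by a polynomial with leading term $\epsilon[0]\,u^n=(-1)^nu^n$. By Lemma \ref{lem:stab} it is therefore equal to
$$-\hbar\,u^{-1}\,\x_i\cdot\gamma+O(u^{-2}).$$
This holds for all $v_1$, $w$ and $\gamma$. So $-\rho(\x_i)$ is the matrix coefficient of $\bfR_1$ from $\xi$ to the vacuum vector of $F_i$. It increases $v$ by $\delta_i$, hence it belongs to $\mo_+$. This proves Proposition \ref{prop:R} and completes the proof of Theorem \ref{thm:main}.\qed

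\end{document}
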